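\documentclass[a4paper,11pt]{article}

\usepackage{amsthm,amssymb,amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\sm}{\setminus}
\renewcommand{\subset}{\subseteq}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}

\title{Monochromatic cycle partitioning by counting perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Kor\'andi, Lang, Letzter and Pokrovskiy proved that, for large $n$, every $r$-edge-coloured graph with $n$ vertices and minimum degree at least $n/2+1200r\log n$ can be partitioned into $10^7r^2$ monochromatic cycles. We give a short proof of their theorem that uses neither the regularity lemma nor the blow-up lemma. It rests on a simple observation: two perfect matchings that show the same colour at every vertex together form a partition into monochromatic cycles, and if perfect matchings are plentiful, then two of them form such a partition with only $o(n)$ cycles.
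\end{abstract}

\section{Introduction}

Monochromatic cycle partitioning asks how many disjoint monochromatic cycles it takes to cover the vertices of an edge-coloured graph.\footnote{As is customary, single vertices and single edges count as cycles.} Erd\H{o}s, Gy\'arf\'as and Pyber~\cite{EGP} discovered that for complete graphs the answer is bounded in terms of the number $r$ of colours. Their bound was $O(r^2\log r)$, and Gy\'arf\'as, Ruszink\'o, S\'ark\"ozy and Szemer\'edi~\cite{GRSS} lowered it to $100r\log r$ for large complete graphs. Two colours require only two cycles, as conjectured by Lehel and proved by Bessy and Thomass\'e~\cite{BT}. For $r\ge3$, however, Pokrovskiy~\cite{Pok} showed that $r$ cycles are not enough, and Li and Wang~\cite{LW} recently found colourings that need $\Omega(r\log\log r)$. The survey~\cite{Gya} describes many variants of the problem.

One such variant replaces the complete graph by a graph of large minimum degree. For two colours, work of Balogh, Bar\'at, Gerbner, Gy\'arf\'as and S\'ark\"ozy~\cite{BBGGS}, DeBiasio and Nelsen~\cite{DN} and Letzter~\cite{Let} established that two cycles suffice in large $n$-vertex graphs of minimum degree $3n/4$. For general $r$, Kor\'andi, Lang, Letzter and Pokrovskiy~\cite{KLLP} proved that minimum degree $n/2+1200r\log n$ guarantees a partition into $10^7r^2$ monochromatic cycles. Their constructions show that a degree surplus of order $\log n/\log\log n$ is needed for any bounded number of cycles, and that $r^2$ is the right order of magnitude. Di Braccio and Patel~\cite{DP} have since determined, up to a factor of $\log r$, how the number of cycles drops as the minimum degree approaches $n$.

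The purpose of this paper is to give a short proof of the theorem of~\cite{KLLP}. It happens to yield a smaller constant.

\begin{thm}\label{thm:main}
For every $r\ge2$ there is an $n_0$ with the following property. If $G$ is an $r$-edge-coloured graph on $n\ge n_0$ vertices and $\delta(G)\ge n/2+1200r\log n$, then $V(G)$ can be partitioned into at most $10^5r^2$ monochromatic cycles.
\end{thm}

The original proof applies Szemer\'edi's regularity lemma and {\L}uczak's connected matchings method~\cite{Luc}. It balances the clusters by means of perfect $b$-matchings in the reduced graph, and finishes with spanning paths in regular pairs. The upper bound in~\cite{DP} follows a similar strategy. Here all of this machinery is replaced by two brief counting arguments and one absorption step. The only results we quote are P\'osa's theorem on cycle partitions, the Bondy--Simonovits theorem and Chernoff's bound.

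\section{Overview}

A perfect matching of an edge-coloured graph passes its colours on to the vertices. If two perfect matchings colour the vertices in the same way, then every component of their union is a monochromatic cycle. There are only $r^n$ vertex colourings, so a graph with $c^nn^{n/2}$ perfect matchings has $(c/r)^nn^{n/2}$ that agree in this sense. They are too numerous for all their unions to have many components, and we obtain a partition of \emph{all} the vertices into $O(n/\log n)$ monochromatic cycles.

To bring this number down to $O(r^2)$, we prepare some cycles in advance. We split each colour class into well-connected pieces, and run a cycle through a few random edges of each large piece. For most edges $uv$, these cycles contain many edges $ab$ such that $uvba$ is a monochromatic $4$-cycle. Any monochromatic cycle through $uv$ can then be spliced in at $ab$. So we apply the counting argument to the graph formed by such edges $uv$, and splice in every cycle that it produces.

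This works for a class of graphs that we call \emph{joined}. They have many perfect matchings, and they keep this property when a few edges are deleted at each vertex. A graph as in Theorem~\ref{thm:main} is either joined, or splits into two joined graphs, or has a spanning joined subgraph once $O(r)$ monochromatic cycles are removed.

Several ingredients come from earlier work. The division into a structural result and a partitioning result, and the use of the Bondy--Simonovits theorem to balance a nearly bipartite graph, are taken from~\cite{KLLP}. The three cases in Section~\ref{sec:struct} form a well-known classification of Dirac graphs (see~\cite{KLS}). Lemma~\ref{lem:cover} and its proof are essentially those of~\cite{EGP}, in the form used in~\cite{KLLP}. The well-connected pieces are the cut-dense graphs of Conlon, Fox and Sudakov~\cite{CFS}. Random absorbers were developed by R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}, and DeBiasio and Nelsen~\cite{DN} used absorption inside robust monochromatic components. Lemma~\ref{lem:many} is a switching argument in the spirit of Jerrum and Sinclair~\cite{JS}. Finally, counting is a known way to find $2$-factors with few cycles in uncoloured graphs~\cite{FK,FKS}. We have not seen its coloured version, Lemma~\ref{lem:few}, elsewhere.

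\section{Preliminaries}

\subsection{Notation}

Logarithms are natural, and asymptotic notation refers to $n\to\infty$ with $r$ fixed. We write $|G|$ for the number of vertices of a graph $G$, and $G_i$ for the spanning subgraph formed by the edges of colour~$i$. For vertex sets $S$ and $T$, which may overlap, $e_G(S,T)$ is the number of ordered pairs $(u,v)\in S\times T$ with $uv\in E(G)$. If $S$ and $T$ are disjoint, then $G[S,T]$ is the bipartite graph of all edges between them. The set of vertices covered by a family $\C$ of cycles is $V(\C)$. A single edge counts as an even cycle.

\subsection{Joined graphs}

\begin{defn}
Let $0<\eta<1$, and let $G$ be a graph on $n$ vertices. Suppose that either $A=B=V(G)$, or $G$ is bipartite with parts $A$ and $B$ of equal size. We say that $G$ is \emph{$\eta$-joined}, with \emph{sides} $A$ and $B$, if
\[
e_G(S,T)\ge\eta n^2\qquad\text{for all $S\subset A$ and $T\subset B$ with $|S|,|T|\ge\delta(G)-\eta n$.}
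\]
\end{defn}

Taking $|S|=|T|=\delta(G)$ shows that an $\eta$-joined graph has $\delta(G)\ge\sqrt{\eta}\,n$.

\begin{lem}\label{lem:many}
Let $n\ge2/\eta$ be even. Every $\eta$-joined graph $G$ on $n$ vertices has at least $(\eta/9)^nn^{n/2}$ perfect matchings.
\end{lem}

\begin{proof}
A \emph{pairing} is a partition of $V(G)$ into pairs $ab$ with $a\in A$ and $b\in B$, which need not be edges. Let $A=\{x_1,\dots,x_{|A|}\}$, and let $\PP_j$ be the set of pairings in which each of $x_1,\dots,x_j$ is paired with a neighbour. Then $\PP_{|A|}$ is the set of perfect matchings, and $|\PP_0|\ge(n/2)!\ge3^{-n}n^{n/2}$. So it suffices to prove that $|\PP_{j-1}|\le(3/\eta)|\PP_j|$ for every $j\ge1$.

Take $P\in\PP_{j-1}\sm\PP_j$, and write $w'$ for the vertex that $P$ pairs with $w$. Let $x=x_j$ and $y=x'$. The sets
\[
S=\{w':w\in N(x)\}\subset A\qquad\text{and}\qquad T=\{w':w\in N(y)\}\subset B
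\]
have size at least $\delta(G)$. They contain neither $x$ nor $y$, because $xy$ is not an edge. There are at least $\eta n^2-n\ge\eta n^2/2$ choices of $(u,v)\in S\times T$ with $uv\in E(G)$ and $v\ne u'$. For each choice, $xy$, $uu'$ and $vv'$ are three different pairs of $P$. Replacing them by the edges $xu'$, $uv$ and $v'y$ gives a pairing $Q\in\PP_j$.

The triple $(Q,y,u)$ determines $(P,u,v)$, since $u'$, $v$ and $v'$ are the vertices that $Q$ pairs with $x$, $u$ and $y$. Hence $(\eta n^2/2)|\PP_{j-1}\sm\PP_j|\le n^2|\PP_j|$, and so $|\PP_{j-1}|\le(1+2/\eta)|\PP_j|\le(3/\eta)|\PP_j|$.
\end{proof}

\subsection{From perfect matchings to monochromatic cycles}

The next lemma is the heart of the proof.

\begin{lem}\label{lem:few}
Let $c>0$, and let $G$ be an $r$-edge-coloured graph on $n$ vertices with at least $c^nn^{n/2}$ perfect matchings. Then $V(G)$ can be partitioned into at most $\log(2r/c)\cdot n/\log n$ monochromatic even cycles.
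\end{lem}

\begin{proof}
Given a perfect matching, assign to each vertex the colour of the matching edge that covers it. Some family $\M$ of at least $(c/r)^nn^{n/2}$ perfect matchings produces the same assignment. Fix $M_0\in\M$. For every $M\in\M$, the components of $M_0\cup M$ are even cycles (possibly single edges). They are monochromatic, because at each vertex the edges of $M_0$ and $M$ have the same colour. Let $k$ be the smallest number of components of $M_0\cup M$ over all $M\in\M$.

For each $M\in\M$, choose $k$ components of $M_0\cup M$, and obtain $M^-$ from $M$ by deleting one edge in each of them. We can recover $M$ from $M^-$: each component of $M_0\cup M^-$ that is not covered by $M^-$ is a path, and the deleted edge joins its ends. There are at most $2^nn^{n/2-k}$ matchings with $n/2-k$ edges, as we may choose a set consisting of one end of each edge, and then the other ends. Therefore
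\[
(c/r)^nn^{n/2}\le|\M|\le2^nn^{n/2-k},
\]
which gives $n^k\le(2r/c)^n$.
\end{proof}

\subsection{Short paths and $4$-cycles}

Two standard facts about dense graphs will be used to build the absorbing cycles.

\begin{lem}\label{lem:parts}
Let $0<\eps<1$. The vertex set of any $n$-vertex graph $G$ has a partition such that
\begin{enumerate}[\upshape(a)]
\item at most $\eps n^2$ edges join different parts, and
\item if $U$ is a part and $W\subset U$ has size at most $\eps|U|/4$, then any two vertices of $G[U\sm W]$ are connected in this graph by a path with at most $12/\eps$ vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a partition that minimises the sum of $e(U,U')-\eps|U||U'|$ over all unordered pairs of distinct parts $U,U'$. The partition with one part has sum $0$, so (a) holds.

Splitting a part $U$ cannot decrease the sum, so $e(S,U\sm S)\ge\eps|S||U\sm S|$ for every $S\subset U$. In (b), we may assume that $|U|\ge2$. Every $S\subset U\sm W$ with $|S|\le|U|/2$ satisfies
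\[
e\big(S,U\sm(S\cup W)\big)\ge\eps|S||U|/2-|S||W|\ge\eps|S||U|/4.
\]
Thus $G[U\sm W]$ is connected and has minimum degree at least $\eps|U|/4$. No vertex of this graph has more than three neighbours on a shortest path. So if such a path has $p$ vertices, then $p\cdot\eps|U|/4\le3|U|$.
\end{proof}

Two edges are \emph{partners} in a graph if they are opposite edges of one of its $4$-cycles.

\begin{lem}\label{lem:partners}
Let $\eps>0$. If a graph has $n\ge\eps^{-3}$ vertices and $q\ge\eps n^2$ edges, then one of its edges has at least $\eps^3n^2$ partners.
\end{lem}

\begin{proof}
By two applications of the Cauchy--Schwarz inequality, the number of closed walks of length~$4$ is
\[
\sum_{u,w}|N(u)\cap N(w)|^2\ge\frac1{n^2}\Big(\sum_v\deg(v)^2\Big)^2\ge\frac{(2q)^4}{n^4}.
\]
So some oriented edge $uv$ starts at least $(2q)^3/n^4\ge8\eps^3n^2$ closed walks $uvbau$. At most $2n$ of them have $b=u$ or $a=v$. In each of the others, $ab$ is a partner of $uv$, and no partner arises more than twice. This gives at least $4\eps^3n^2-n\ge\eps^3n^2$ partners.
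\end{proof}

\subsection{Covering a small set}

Exceptional vertices will be dealt with as in~\cite{EGP}, using the following theorem.

\begin{thm}[P\'osa~\cite{Posa}]\label{thm:posa}
A graph with independence number $\alpha$ has a vertex partition into at most $\alpha$ cycles, where single vertices and edges are allowed.
\end{thm}

\begin{lem}\label{lem:cover}
Let $G$ be an $r$-edge-coloured graph on at most $n$ vertices. Let $Z$ be a set of at most $n/(400r)^2$ vertices, each having at least $n/200$ neighbours outside $Z$. Then $Z$ can be covered by at most $400r^2$ disjoint monochromatic even cycles with $2|Z|$ vertices in total.
\end{lem}

\begin{proof}
Give each $z\in Z$ a colour in which it has a set $N_z$ of at least $n/(200r)$ neighbours outside~$Z$. Define an auxiliary graph on $Z$ by joining $y$ and $z$ if they were given the same colour and $|N_y\cap N_z|\ge|Z|$. If $400r$ vertices of one colour were independent in this graph, then their sets $N_z$ would cover at least $2n-\binom{400r}{2}|Z|>n$ vertices. So the independence number is at most $400r^2$, and Theorem~\ref{thm:posa} partitions the auxiliary graph into at most $400r^2$ cycles.

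For each of these cycles $z_1\dots z_t$ (where $t\ge1$) and each $j\in[t]$, insert a vertex of $N_{z_j}\cap N_{z_{j+1}}$ after~$z_j$, with indices modulo $t$. There are $|Z|$ insertions and each has at least $|Z|$ candidates, so the inserted vertices can be chosen distinct. The resulting cycles of $G$ are as required.
\end{proof}

\section{Main proof}

From now on, $\nu=10^{-4}$. We deduce Theorem~\ref{thm:main} from two statements. In both, $r\ge2$ and $n$ is sufficiently large in terms of $r$.

\begin{thm}\label{thm:struct}
Let $G$ be an $r$-edge-coloured graph on $n$ vertices with $\delta(G)\ge n/2+1200r\log n$. Then $V(G)$ can be partitioned into at most $1100r+1$ monochromatic cycles and at most two $\nu$-joined subgraphs, each with at least $n/3$ vertices.
\end{thm}

\begin{thm}\label{thm:joined}
Every $r$-edge-coloured $\nu$-joined graph on $n$ vertices can be partitioned into at most $21000r^2$ monochromatic cycles.
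\end{thm}

Together they give a partition into at most $42000r^2+1100r+1\le10^5r^2$ monochromatic cycles, which proves Theorem~\ref{thm:main}. We prove Theorem~\ref{thm:joined} here and Theorem~\ref{thm:struct} in Section~\ref{sec:struct}.

\begin{proof}[Proof of Theorem~\ref{thm:joined}]
Let $G$ be the given graph and let $A,B$ be its sides. Recall that $\delta(G)\ge\sqrt\nu\,n=n/100$. Set
\[
\eps=10^{-11}r^{-3}\qquad\text{and}\qquad m=\big\lceil n/\sqrt{\log n}\,\big\rceil.
\]
Apply Lemma~\ref{lem:parts} to each of $G_1,\dots,G_r$. If $U$ is a part of the partition for $G_i$ and $|U|\ge\nu n/(2r)$, then we call $G_i[U]$ a \emph{block}. There are at most $2r^2/\nu=20000r^2$ blocks, and no edge lies in two of them. An edge is \emph{good} if it lies in a block and has at least $\eps^3n^2$ partners in that block. All other edges of $G$ are \emph{bad}. Let $Z$ be the set of vertices incident to more than $3\nu n/5$ bad edges.

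\begin{claim}\label{cl:Z}
$|Z|\le n/(400r)^2$.
\end{claim}

\begin{proof}
A bad edge lies inside a part of size less than $\nu n/(2r)$, joins two parts, or lies in a block, where the parts are those for its own colour. Each vertex meets at most $\nu n/2$ edges of the first kind. Each colour has at most $\eps n^2$ edges of the second kind. It also has fewer than $\eps n^2$ of the third kind. Otherwise Lemma~\ref{lem:partners}, applied to the graph they form, would find one with $\eps^3n^2$ partners, and the $4$-cycles involved would lie in its block, since blocks of one colour are vertex-disjoint.

Every vertex of $Z$ meets at least $\nu n/10$ of the at most $2r\eps n^2$ edges of the last two kinds. Hence $|Z|\le40r\eps n/\nu\le n/(400r)^2$.
\end{proof}

Next we construct the absorbing cycles.

\begin{claim}\label{cl:absorb}
There is a family $\C^a$ of at most $20000r^2$ disjoint monochromatic cycles, each of length at least $4$, such that $|V(\C^a)|=o(n)$ and every good edge has at least $\eps^3m/2$ partners in its block that are edges of these cycles.
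\end{claim}

\begin{proof}
We may assume that there is a good edge. Build a matching $M$ by choosing $m$ edges in turn, each uniformly at random among the edges that lie in a block and are disjoint from those already chosen. The earlier choices never rule out more than $2mn\le\eps^3n^2/2$ edges. So the process does not get stuck. Moreover, whatever the history, the next edge is a partner of a given good edge $f$, in the block of $f$, with probability at least $(\eps^3n^2/2)/\binom n2\ge\eps^3$.

The number of these partners in $M$ therefore dominates a binomial variable with parameters $m$ and $\eps^3$. By Chernoff's bound~\cite[Theorem~2.1]{JLR}, it is less than $\eps^3m/2$ with probability at most $\exp(-\eps^3m/8)<n^{-2}$. So we can fix $M$ such that every good edge has at least $\eps^3m/2$ partners in its block that belong to $M$. In particular, the block of any good edge contains at least two edges of $M$.

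Now treat, one at a time, the blocks that contain at least two edges of $M$. If these edges are $a_1b_1,\dots,a_tb_t$, then for each $j\in[t]$ connect $b_j$ to $a_{j+1}$ (indices modulo $t$) by a path in the block with at most $12/\eps$ vertices, whose interior avoids $V(M)$ and all earlier paths. Lemma~\ref{lem:parts}(b) provides these paths, because a block has at least $\nu n/(2r)$ vertices, and at most $2m+12m/\eps=o(n)$ vertices ever have to be avoided. We obtain one cycle in each of these blocks, passing through all its edges of $M$. These cycles form $\C^a$.
\end{proof}

By Claim~\ref{cl:Z}, every vertex has at least $n/100-|Z|-o(n)\ge n/200$ neighbours outside $Z\cup V(\C^a)$. So Lemma~\ref{lem:cover}, applied in $G-V(\C^a)$, covers $Z\sm V(\C^a)$ by a family $\C^b$ of at most $400r^2$ disjoint monochromatic even cycles with at most $2|Z|$ vertices. If the number of vertices outside $\C^a\cup\C^b$ is odd, add one of them to $\C^b$ as a single-vertex cycle. This does not happen if $A\ne B$, since then every cycle of $\C^a\cup\C^b$ meets $A$ and $B$ equally often.

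Let $H$ be the graph of good edges on the vertices not covered by $\C^a\cup\C^b$. Its order is even, and at most $2|Z|+o(n)\le\nu n/10$ vertices of $G$ are missing from it.

\begin{claim}
The graph $H$ is $(\nu/4)$-joined, with sides $A\cap V(H)$ and $B\cap V(H)$.
\end{claim}

\begin{proof}
We have just seen that the sides have equal size. No vertex of $H$ lies in $Z$, so $\delta(H)\ge\delta(G)-3\nu n/5-\nu n/10$. Let $S$ and $T$ be subsets of the respective sides, each of size at least $\delta(H)-\nu|H|/4$. Then $|S|,|T|\ge\delta(G)-\nu n$, and hence
\[
e_H(S,T)\ge e_G(S,T)-|S|\cdot3\nu n/5\ge2\nu n^2/5\ge\nu|H|^2/4.\qedhere
\]
\end{proof}

By Lemmas~\ref{lem:many} and~\ref{lem:few}, $H$ has a partition $\D$ into $O(n/\log n)$ monochromatic even cycles. In particular, $|\D|\le\eps^3m/2$. Choose an edge $uv$ in each $D\in\D$. It is good, so by Claim~\ref{cl:absorb} we can assign to it an edge $ab$ of a cycle in $\C^a$ such that $uvba$ is a monochromatic $4$-cycle, using different edges $ab$ for different members of $\D$. Replace $ab$ by the path that goes from $a$ to $u$, through all of $D$ to $v$, and then to $b$. This path has the same colour as $ab$.

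After these replacements, the cycles of $\C^a$ are still disjoint and monochromatic, and they also cover $V(H)$. Together with $\C^b$, they partition $V(G)$ into at most $20000r^2+400r^2+1\le21000r^2$ monochromatic cycles.
\end{proof}

\section{The structural lemma}\label{sec:struct}

It remains to prove Theorem~\ref{thm:struct}. As in~\cite{KLLP}, the degree surplus is spent on the following result.

\begin{thm}[Bondy--Simonovits~\cite{BS}]
For every integer $\ell\ge2$, a graph with $N$ vertices and more than $100\ell N^{1+1/\ell}$ edges contains a cycle of length $2\ell$.
\end{thm}

If $\ell\ge\log N$, then $100N^{1/\ell}\le100e<275$. Passing to the most frequent colour, we obtain the form that we need.

\begin{cor}\label{cor:BS}
Let $\ell\ge\max\{2,\log n\}$ be an integer. Every $r$-edge-coloured graph with at most $n$ vertices and average degree at least $550r\ell$ contains a monochromatic cycle of length $2\ell$.
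\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
If $n$ is odd, set one vertex aside as a cycle. We may thus assume that $n$ is even and
\[
\delta(G)\ge n/2+s,\qquad\text{where $s=1100r(L+1)$ and $L=\lceil\log n\rceil$,}
\]
provided that we use at most $1100r$ further cycles and find joined subgraphs with at least $2n/5$ vertices each.

If $G$ is $\nu$-joined with both sides equal to $V(G)$, we are done. Otherwise there are sets $S,T$ of size at least $(1/2-\nu)n$ with $e(S,T)<\nu n^2$. By shrinking them, or adding at most $\nu n$ vertices to each, we can arrange that $|S|=|T|=n/2$ and $e(S,T)<2\nu n^2$. Let $\bar S=V(G)\sm S$ and $t=|S\cap T|$. Exactly $t$ vertices lie outside $S\cup T$, so
\[
t(n/2-t)\le e(S\cap T,S\cup T)=e(S\cap T,T)+e(S\sm T,S\cap T)\le e(S,T)<2\nu n^2.
\]
Hence one of $t=|\bar S\sm T|$ and $n/2-t=|S\sm T|$ is less than $8\nu n$. Accordingly, we have
\[
e(S,\bar S)<6\nu n^2\quad\text{(Case 1)}\qquad\text{or}\qquad e(S,S)<6\nu n^2\quad\text{(Case 2)}.
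\]
Call $S$ and $\bar S$ the \emph{halves}. The \emph{target} of a vertex is its own half in Case~1, and the other half in Case~2. As $\delta(G)\ge n/2$, both $e(S,S)$ and $e(\bar S,\bar S)$ exceed $n^2/4-6\nu n^2$ in Case~1, and $e(S,\bar S)$ does so in Case~2. Either way,
\begin{equation}\label{eq:missing}
\text{at most $12\nu n^2$ ordered pairs $(u,v)$ with $v$ in the target of $u$ are non-adjacent.}
\end{equation}
In particular, at most $48\nu n\le n/200$ vertices have fewer than $n/4$ neighbours in their target. Each of them has more than $n/4$ neighbours outside its target. Starting from the partition $\{S,\bar S\}$, move all these vertices to the opposite part. Now every vertex has at least $n/4-n/200$ neighbours in its own part in Case~1, and in the opposite part in Case~2.

\medskip\noindent\textbf{Case 1.}
Let $J$ be the subgraph induced by either part, with sides $A=B=V(J)$. Then $J$ has the following properties:
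\begin{enumerate}[\upshape(i)]
\item $|J|\ge2n/5$ and $\delta(J)\ge n/15$;
\item $J$ contains every edge of $G$ between $A$ and $B$;
\item at most $n/100$ vertices have been moved, and the unmoved vertices of $B$ lie in the target of every unmoved vertex of $A$.
\end{enumerate}
These properties imply that $J$ is $\nu$-joined. Indeed, sets $P\subset A$ and $Q\subset B$ of size at least $\delta(J)-\nu|J|$ each contain at least $n/20$ unmoved vertices, so \eqref{eq:missing} gives
\[
e_J(P,Q)\ge n^2/400-12\nu n^2\ge\nu|J|^2.
\]
The two parts therefore give the desired partition.

\medskip\noindent\textbf{Case 2.}
As long as the parts differ in size and the larger one contains a vertex with at least $n/10$ neighbours in that part, move such a vertex across. Each move brings the sizes closer to $n/2$, so this takes at most $n/200$ further moves. We end with parts $X$ and $Y$, where $|X|=n/2+k$ and $0\le k\le n/200$. Every vertex has at least $n/10-n/200$ neighbours in the opposite part, and if $k>0$, then $\Delta(G[X])<n/10$.

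\begin{claim}
There are at most $1100r$ disjoint monochromatic cycles that have at most $2k+4L$ vertices in total and cover exactly $2k$ more vertices in $X$ than in $Y$.
\end{claim}

\begin{proof}
We may assume that $k>0$. Note that $\delta(G[X])\ge s+k$ and $\delta(G[Y])\ge s-k$. Let $W\subset X$ have size at most $2k$. Then $|X\sm W|\ge2n/5$, so
\[
e(W,X\sm W)\le2k\cdot n/10\le(k/2)|X\sm W|.
\]
Thus $G[X\sm W]$ has average degree at least $s+k/2$. By Corollary~\ref{cor:BS}, it contains a monochromatic cycle of length $2\ell$ for every integer $\ell$ with
\begin{equation}\label{eq:range}
L\le\ell\le2L+2+\frac{k}{1100r}.
\end{equation}

Suppose that $k\ge L$, and let $q=\min\{1100r,\lfloor k/L\rfloor\}$. Then $L\le k/q\le\max\{2L,k/(1100r)\}$. So if we split $k$ into $q$ integers $\ell_1,\dots,\ell_q$ that are as equal as possible, they all satisfy~\eqref{eq:range}. We can now find disjoint monochromatic cycles of lengths $2\ell_1,\dots,2\ell_q$ in $G[X]$ one after another, letting $W$ be the set of vertices used so far.

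If $k<L$, take a monochromatic cycle of length $2(L+k)$ in $G[X]$ and one of length $2L$ in $G[Y]$. The latter exists by Corollary~\ref{cor:BS}, as $s-k\ge550rL$.
\end{proof}

Let $A\subset X$ and $B\subset Y$ consist of the vertices not covered by these cycles. Then $|A|=|B|$, and $J=G[A,B]$ has minimum degree at least $n/10-n/200-2k-4L\ge n/15$. So $J$, with sides $A$ and $B$, satisfies (i)--(iii). As in Case~1, it follows that $J$ is $\nu$-joined, which completes the proof.
\end{proof}

\end{document}
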